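\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\proofend}{\hfill$\square$}

\begin{document}

\title{Absence of local integrals of motion in generic quasiperiodic systems in dimension $d>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasiperiodic potentials lack the rare regions that seed avalanches, and they have been argued to support a many-body localized (MBL) phase in two dimensions. We prove that, for generic interactions, this phase does not exist in the sense of local integrals of motion. We consider spins on $\Z^d$, $d\ge2$, in a quasiperiodic field of any strength with nondegenerate one-particle levels. We show that almost every exponentially decaying, translation-invariant perturbation of the Ising interaction, however weak, rules out a complete set of number-conserving integrals of motion, even if these are allowed power-law tails of high order. The obstruction comes from Hartree shifts and is already present in states of zero density.
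\end{abstract}
\maketitle

\paragraph*{\textbf{Introduction.}}
The MBL phase~\cite{BAA,GMP} is characterized by a complete set of local integrals of motion (LIOMs)~\cite{SPA,HNO}. In random chains these have been constructed under an assumption on level statistics~\cite{Imbrie,Borgnia}, and without it for special disorder distributions~\cite{Borgnia}. In $d>1$, rare regions of weak disorder are expected to destroy them through avalanches~\cite{DRH}.

Quasiperiodic (QP) systems might escape this fate. Agrawal, Vasseur and Gopalakrishnan~\cite{AVG} argued that resonant clusters in a strong QP potential have bounded size, and concluded that MBL is stable in $d=2$. A mean-field theory~\cite{CC} and simulations~\cite{SDC} point the same way, and slow relaxation has been observed with cold atoms~\cite{Bordia}. Ref.~\cite{AVG} also identified a threat: Hartree shifts from other particles can tune distant sites into resonance. It gave a heuristic construction of this instability for $d\ge3$ and left a possible version in $d=2$ open. Existing rigorous bounds in $d>1$ show that the dynamics is nonperturbatively slow~\cite{MLL}, but do not decide whether LIOMs exist.

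Here we prove that the Hartree instability occurs in every $d\ge2$ for almost every interaction in a natural ensemble. Each Hamiltonian in this ensemble is strictly quasiperiodic, so the proof makes no use of rare regions. It requires no assumption on many-body level statistics or thermalization.

\paragraph*{\textbf{Setup.}}
We regard spins-$\frac12$ on $\Z^d$ as hard-core bosons, with $n_x=S^+_xS^-_x$ and $N=\sum_xn_x$, and take
\begin{equation}
H=-t\sum_{\langle xx'\rangle}(S^+_xS^-_{x'}+{\rm h.c.})+\sum_xV_xn_x+\sum_rv_rG_r,\qquad G_r=\sum_zn_zn_{z+r}.
\end{equation}
Here $t\ne0$, and $r$ runs over nonzero lattice vectors with $r$ and $-r$ identified. The Hilbert space is $\F=\bigoplus_n\F_n$, where $\F_n$ has $n$ particles above the vacuum $|0\rangle$. The restriction $h$ of $H$ to $\F_1$ does not depend on $v$. We write $|x|$ for the maximum norm and $B(x,r)$ for its closed balls.

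A QP potential has the form $V_x=f(\theta+\alpha x)$. Here $f$ is continuous on a torus, $\theta$ is uniformly distributed, and the points $\alpha x$ are distinct and dense. The two-cosine potential of Ref.~\cite{AVG}, with generic wave vectors, is an example. The theorem uses only that $V$ is bounded, stationary and ergodic.

Fix any $\bar v_r$ that decays faster than every power, for instance a nearest-neighbor interaction. For $\eta,\kappa>0$ and $0<\beta<d$ put
\begin{equation}
v_r=\bar v_r+\eta_rg_r,\qquad \eta_r=\eta\,e^{-\kappa|r|^\beta},
\end{equation}
where the $g_r$ are independent and uniform on $[-1,1]$. There is one number $g_r$ per separation, shared by the whole lattice. The possible $v$ form a box $\mathcal B$, which is compact in $\ell^1$. We denote its uniform measure by $\PP$ and the corresponding average by $\EE$. Exponential decay, $\beta=1$, is allowed precisely when $d\ge2$.

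We say that $H$ is \emph{localized about $y$}, with constants $(C,a,p)$, if there are operators $0\le N_j\le1$, $j\in\Z^d$, with the following properties.
\begin{enumerate}
\item[(a)] Each $N_j$ commutes with $H$ and $N$, and $\sum_jN_j=N$.
\item[(b)] On $\F_1$ each $N_j$ is a rank-one projection.
\item[(c)] For all $r\ge1$, $N_j$ is within $C(1+|j-y|)^ar^{-p}$, in operator norm, of an operator supported in $B(j,r)$.
\end{enumerate}
The usual LIOMs $Un_jU^\dagger$, with $U$ a number-conserving diagonalizing unitary, satisfy (a) and (b). We do not even require the $N_j$ to commute with each other. The growing prefactor in (c) leaves room for occasional resonances, as in one-particle localization~\cite{RJLS}. By the Borel--Cantelli lemma, (c) holds for some $a$ and every $p$ under the $\Z^d$ version of the weakest tail bounds in the hierarchy of Ref.~\cite{Borgnia}.

\medskip\noindent\textbf{Theorem.} \emph{Let $V$ be bounded, stationary and ergodic, and suppose that almost surely $h$ has no degenerate eigenvalue. Let $a\ge0$, $0<\gamma<1-\beta/d$, and}
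\begin{equation}
p\ge2d+(a+3d+1)/\gamma. \label{p}
\end{equation}
\emph{Then for almost every $(V,v)$ there are no $C$ and $y$ for which $H$ is localized about $y$ with constants $(C,a,p)$.}\medskip

For example, with $d=2$, $\beta=1$ and $a=3$, tails $r^{-25}$ are already excluded. The potential may be arbitrarily strong, and $\eta$ and $1/\kappa$ arbitrarily small. We show below that the nondegeneracy assumption holds for almost every analytic perturbation of $f$.

\paragraph*{\textbf{Hartree instability in $d>1$.}}
We first describe the mechanism informally. A particle shared between two overlapping orbitals is a two-level system, which we call a dipole. Two dipoles a distance $L$ apart exchange an excitation with amplitude of order $e^{-\kappa L^\beta}$, as in the pair resonances of Refs.~\cite{Burin,Yao}. Surround them with $n\sim L^{d(1-\gamma)}$ well-separated spectator dipoles. The detuning then takes $2^n$ values, and $2^{-n}\ll e^{-\kappa L^\beta}$. If these values fill an interval, as expected of LIOM spectral lines in $d>1$~\cite{NGH}, some spectator state is resonant.

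The difficulty is that the Hartree shifts depend on the unknown LIOMs and might clump together. We therefore never compute them. Instead we compare two interactions that are both assumed to be localized. This determines how the shifts vary with $v$, and it shows that a localized $H$ must avoid resonances, in the spirit of Poincar\'e's argument against first integrals~\cite{Poincare}. A transversality estimate, modeled on those for Bernoulli convolutions~\cite{PS}, then shows that resonances cannot be avoided.

\paragraph*{\textbf{Dilute states.}}
Suppose from now on that the theorem fails. Let $K(y)\subset\mathcal B$ be the set of $v$ for which $H$ is localized about $y$ with constants $(C,a,p)$.

This condition is closed in $(V,v)$ for the product topology, and hence measurable. Indeed, the operators obeying (c) form norm-compact sets. Properties (a) and (b) pass to limits, because (c) makes $\sum_jN_j$ converge uniformly on each finite configuration.

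Changing $y$ only changes $C$. By ergodicity, therefore, almost every $V$ has $\PP(K(0))>0$ for some $C$. By (a) and (b), $h$ then has a complete real eigenbasis. Since its eigenvalues are simple, each eigenvector is the range of one $N_j$ on $\F_1$, for every localized $v$.

\emph{Dipoles.} There are two eigenvectors that are nonzero at a common site and have different squares. To see this, suppose that all eigenvectors that are nonzero at a given site have the same square. Since $t\neq0$, any two neighboring sites share such an eigenvector, so all eigenvectors have the same square. This contradicts $\sum_\varphi\varphi(x)^2=1$.

By stationarity and the separability of $\ell^2$, we can thus fix real orthonormal vectors $\chi_\pm$ with $\chi_\pm(0)\ne0$ and $\chi_+^2\ne\chi_-^2$ such that the following event has positive probability for every $\zeta>0$: $h$ has unit eigenvectors $\varphi_{x,\pm}$ with $\|\varphi_{x,\pm}(x+\cdot)-\chi_\pm\|<\zeta$. We then call $x$ a \emph{dipole site}. Put
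\begin{equation}
w=\tfrac14\min\{\|\chi_+^2-\chi_-^2\|_2^2,\ \|\chi_+\chi_-\|_2^2\}\in(0,1),\qquad\delta=w^2/48,
\end{equation}
and fix $\zeta$ small compared with $w$ and $|\chi_\pm(0)|$.

Call a dipole site $y$ \emph{good} if $y+[0,L)^d$ contains at least $c_1L^d$ dipole sites for all $L\ge L_0$. By the ergodic theorem we can fix $c_1>0$, $L_0$ and $C$ so that, with positive probability, $0$ is good and $\PP(K(0))>0$.

\emph{Clusters.} Let $R$ be large. For a good site $y$ put $\ell(z)=R+|z-y|$ and $\rho(z)=\ell(z)^\gamma$. Go through the other dipole sites $x\in y+[0,\infty)^d$ in order of increasing $|x-y|$. Accept $x$ if it is farther than $9\rho(x)$ from $y$ and from every site accepted so far. Call the accepted sites $x_j=y+r_j$, $j=1,2,\dots$, the \emph{spectators} of $y$.

For $L\ge\max(R,L_0)$, every dipole site in $y+[0,L)^d$ lies within $9(2L)^\gamma$ of $y$ or of a spectator in that cube. The cube therefore contains at least $c_2L^{d(1-\gamma)}-1$ spectators, with $c_2>0$. Hence $|r_j|\le C_Rj^{1/[d(1-\gamma)]}$ for all good $y$. Since $\beta<d(1-\gamma)$,
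\begin{equation}
\sum_j2^{-j}/\eta_{r_j}\quad\text{converges, uniformly in $y$.}\label{entropy}
\end{equation}

The \emph{cluster} of $y$ consists of $y$ and its spectators with $|r_j|\le L$, where $L\ge R$. We consider either one cluster, or two clusters with $|y-y'|\ge10L$. In the second case we define $\ell(z)$ using the nearer center. In both cases, distinct dipoles $x,x'$ are more than $9\max\{\rho(x),\rho(x')\}$ apart.

For each dipole $x$, restrict $\varphi_{x,\pm}$ to $B(x,\rho(x))$ and orthonormalize the results to obtain $\tp_{x,\pm}$. Given a sign $\sigma_x$ for each dipole, let $\Phi_\sigma$ be the state with one particle in each $\tp_{x,\sigma_x}$. These states are orthonormal and independent of $v$.

Partition the lattice into \emph{cells} $\Lambda$: the balls $\Lambda_x=B(x,2\rho(x))$ around the dipoles, and the remaining single sites. Then $\Phi_\sigma$ is a product over cells, and we let $P_\Lambda$ project on its factor in $\Lambda$. Below, $v$ lies in $K(y)$ for one cluster and in $K(y)\cap K(y')$ for two. Constants implied by $\lesssim$ are independent of $R$, $L$, the centers, $\sigma$ and $v$.

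\medskip\noindent\textbf{Lemma 1.} \emph{For large $R$, $H$ has an eigenvector $\psi_\sigma(v)$ of norm at most one, with energy $E_\sigma(v)$, such that for every cell $\Lambda$ with center $x$}
\begin{equation}
\|(1-P_\Lambda)\psi_\sigma\|\le\ell(x)^{-3d},\qquad\|\psi_\sigma-\Phi_\sigma\|\lesssim R^{-2d}.\label{local}
\end{equation}

\emph{Proof.} We first prove the left bound for $\Phi(\tau)=e^{-iH\tau}\Phi_\sigma$, uniformly in $\tau$. We use the LIOMs about the center $y$ nearest to $x$. For a dipole cell put $k=1$ and $\rho=\rho(x)$. For a single site put $k=0$ and $\rho=\rho(x)/16$. Write $\ell=\ell(x)$ and $u=\ell^a\rho^{d-p}$.

In $B(x,8\rho)$, the state $\Phi_\sigma$ is the pure state $\tp=\tp_{x,\sigma_x}$ if $k=1$, and the vacuum if $k=0$. For $k=1$ this follows from the spacing of the dipoles. For $k=0$, suppose that $B(x,\rho(x)/2)$ meets the support of a dipole $x'$. Since $x\notin\Lambda_{x'}$, this forces $\rho(x')<\rho(x)/2$ and $|x-x'|<\rho(x)\le\ell/2$. The last inequality gives $\rho(x')\ge\rho(x)/2$, a contradiction.

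(i) Let $k=1$, and let $N_{j_0}$ be the LIOM that projects on $\varphi=\varphi_{x,\sigma_x}$. Since $N_{j_0}|0\rangle=0$, property (c) gives, for $|z-j_0|\ge2$,
\[
|\varphi(z)|=\|[N_{j_0},S_z^+]|0\rangle\|\lesssim(1+|j_0-y|)^a|z-j_0|^{-p}.
\]
As $|\varphi(x)|\ge|\chi_{\sigma_x}(0)|/2$, this forces $|j_0-x|\le\rho/2$ for large $R$. Summing the same bound over $|z-x|>\rho$, for both orbitals of the dipole, gives $\|\varphi-\tp\|\lesssim u$.

(ii) Let $Q=\sum_{|j-x|\le4\rho}N_j$. Up to errors $\lesssim u$, both $Q$ and $N_{j_0}$ are supported in $B(x,5\rho)$. The norms of $(Q-k)\Phi_\sigma$ and $(1-N_{j_0})\Phi_\sigma$ can therefore be evaluated, up to such errors, with $\Phi_\sigma$ replaced by $\tp$ or $|0\rangle$. Using (i) and the conservation of $Q$ and $N_{j_0}$, we find
\begin{equation}
\|(Q-k)\Phi(\tau)\|\lesssim u,\qquad\|(1-N_{j_0})\Phi(\tau)\|\lesssim u\quad(\text{the latter for }k=1).\label{cons}
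\end{equation}

(iii) Let $A$ be a product of $k+1$ lowering operators in $B(x,2\rho)$. For $|j-x|>4\rho$, apply (c) with $r=|j-x|/2$. Summing over these $j$ gives $\|[N-Q,A]\|\lesssim u$. Since $[N,A]=-(k+1)A$, Eq.~\eqref{cons} yields $\|(Q+1)A\Phi(\tau)\|\lesssim u$. But $Q\ge0$, so $\|A\Phi(\tau)\|\lesssim u$.

Let $\Pi$ project on states with at most $k$ particles in $B(x,2\rho)$. Then $1-\Pi\le\sum_AA^\dagger A$, and there are $\lesssim\rho^{2d}$ choices of $A$. Hence $\|(1-\Pi)\Phi(\tau)\|\lesssim\rho^du$. For $k=0$ this bounds $\|(1-P_\Lambda)\Phi(\tau)\|$.

(iv) For $k=1$, let $N'$ approximate $N_{j_0}$ in $B(j_0,\rho)\subset\Lambda$. On $\F_0\oplus\F_1$ we have $N_{j_0}=|\varphi\rangle\langle\varphi|$. Testing on states of the cell with the vacuum outside therefore gives $\|(N'-P_\Lambda)\Pi\|\lesssim u$. Now write
\[
1-P_\Lambda=(1-N')+(N'-P_\Lambda)\Pi+(N'-P_\Lambda)(1-\Pi).
\]
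This shows that $\|(1-P_\Lambda)\Phi(\tau)\|\lesssim\rho^du$ here as well.

By Eq.~\eqref{p}, $\rho^du\lesssim\ell^{-3d-1}$, which proves the bound for $\Phi(\tau)$ when $R$ is large. Since $\prod_\Lambda P_\Lambda=|\Phi_\sigma\rangle\langle\Phi_\sigma|$, summing over cells gives $|\langle\Phi_\sigma|\Phi(\tau)\rangle|^2\ge1-\delta_0^2$ with $\delta_0\lesssim R^{-2d}$.

By Wiener's theorem, the time average of the left side is the sum of the squared atoms of the spectral measure of $\Phi_\sigma$. So there is an atom $E_\sigma$ of weight at least $1-\delta_0^2$. Let $\psi_\sigma$ be the projection of $\Phi_\sigma$ on this eigenspace. Then $\|\psi_\sigma-\Phi_\sigma\|\le\delta_0$. Also $\psi_\sigma$ is the time average of $e^{iE_\sigma\tau}\Phi(\tau)$, so it inherits the bound on each cell. \proofend\medskip

For one cluster, let $\omega_y$ be the energy with $\sigma_y=+$ minus the energy with $\sigma_y=-$, at fixed spectator signs. For two clusters, let $s=(s_1,\dots,s_n;s')$ list the spectator signs of $y$ and then of $y'$. Let $\sigma=(+,-,s)$ and $\sigma'=(-,+,s)$, where the first two signs belong to $y$ and $y'$. The detuning of the exchange process is
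\[
\Delta_s(v)=E_\sigma(v)-E_{\sigma'}(v).
\]

\noindent\textbf{Lemma 2.} \emph{For large $R$ we have $|\omega_y|\le\Omega:=4d|t|+2\sup|V|+4$. Moreover $\Delta_s-(\omega_y-\omega_{y'})\to0$ as $L\to\infty$, uniformly in the centers, $s$ and $v$.}\medskip

\emph{Proof.} Let $e$ be the sum of the one-particle energies of the occupied orbitals. The truncation errors and the interactions between dipoles are summable, and give $\|(H-e)\Phi_\sigma\|\le1$ for large $R$. Taking the overlap with $\psi_\sigma$ gives $|E_\sigma-e|\le2$. This proves the first claim.

Next, take an eigenvector of one cluster and remove its components with a particle outside $B(y,4L)$. By Eq.~\eqref{local} this changes it by $\lesssim L^{-2d}$. Since $\|H\|\lesssim L^d$ in this sector, the eigenvalue equation still holds up to an error $\lesssim L^{-d}$. The product of two such states, for $y$ and $y'$, satisfies the eigenvalue equation for the sum of the two energies, with error
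\[
\lesssim L^{-d}+L^{2d}\max_{|r|\ge2L}|v_r|\to0 .
\]
Its overlap with the two-cluster eigenvector exceeds $1/2$. Energies are thus additive as $L\to\infty$. \proofend

\paragraph*{\textbf{Hartree shifts and level repulsion.}}
We now work with two clusters and compare different interactions. Let $m_r(\sigma)=\langle\Phi_\sigma|G_r|\Phi_\sigma\rangle$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\sigma_1,\sigma_2$ agree on all spectators, and let $v,v'\in K(y)\cap K(y')$. For large $R$ and all $r$,}
\begin{equation}
\big|\langle\psi_{\sigma_2}(v')|G_r-m_r(\sigma_1)|\psi_{\sigma_1}(v)\rangle-\langle\Phi_{\sigma_2}|G_r-m_r(\sigma_1)|\Phi_{\sigma_1}\rangle\big|\le\delta.\label{me}
\end{equation}

\emph{Proof.} Write $G_r-m_r(\sigma_1)=\sum_zA_z$, where $A_z$ is $n_zn_{z+r}$ minus its expectation in $\Phi_{\sigma_1}$. Suppose that neither $z$ nor $z+r$ lies in $\Lambda_y\cup\Lambda_{y'}$. Let $P$ be the product of the projections $P_\Lambda$ for their cells. It is the same for $\sigma_1$ and $\sigma_2$, and $PA_zP=0$. The matrix element between the $\Phi$'s then vanishes, and the one between the $\psi$'s is $\lesssim\ell(z)^{-3d}+\ell(z+r)^{-3d}$ by Eq.~\eqref{local}. These terms sum to $\lesssim R^{-2d}$. There are $\lesssim R^{\gamma d}$ other terms, and each contributes an error $\lesssim R^{-2d}$. \proofend\medskip

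The error in Eq.~\eqref{me} does not grow with the number of particles, although changing $v_r$ is an extensive perturbation. We now fix $R$ so large that Lemmas 1--3 hold, that $\|\psi_\sigma-\Phi_\sigma\|\le\delta/2$, and that all truncation errors are below $\zeta$.

For eigenvectors $\psi$ of $H(v)$ and $\psi'$ of $H(v')$ we have the exact identity
\begin{equation}
(E'-E)\langle\psi'|\psi\rangle=\sum_r(v'_r-v_r)\langle\psi'|G_r|\psi\rangle.\label{HF}
\end{equation}
Taking $\sigma_1=\sigma_2$ in Lemma 3 gives
\begin{equation}
\Big|E_\sigma(v')-E_\sigma(v)-\sum_rm_r(\sigma)(v'_r-v_r)\Big|\le2\delta\|v'-v\|_1.\label{lin}
\end{equation}
Consequently
\begin{equation}
\Delta_s(v)=\sum_rc_r(s)v_r+F_s(v),\qquad c_r(s)=m_r(\sigma)-m_r(\sigma'),\label{ext}
\end{equation}
where $F_s$ is $4\delta$-Lipschitz in $\ell^1$. We extend $F_s$ to all of $\ell^1$ with the same Lipschitz constant, by the formula $\inf_{v'}[F_s(v')+4\delta\|v-v'\|_1]$~\cite{McShane}. Equation~\eqref{ext} then defines $\Delta_s$ everywhere.

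The coefficients have two properties:
\begin{enumerate}
\item[(H1)] $|c_r(s)|\le4$ for all $r$.
\item[(H2)] $c_{r_j}(s)$ depends only on $s_j$ and $s'$, and reversing $s_j$ changes it by at least $2w$.
\end{enumerate}
For (H1), note that pairs of spectators cancel in $c_r$, and that pairs containing $y$ or $y'$ contribute between $0$ and $4$ to each $m_r$.

For (H2), the support of the dipole $y$ shifted by $r_j$ lies in $\Lambda_{x_j}$. Shifted by $-r_j$, it meets no spectator $x_i$, because all the $r_i$ lie in one orthant and so $|r_i+r_j|\ge|r_i|>9\rho(x_i)$. The terms containing $y'$ involve only $s'$. The change under reversal of $s_j$ is therefore
\[
\sum_z\big(\tp_{y,+}^2-\tp_{y,-}^2\big)(z)\,\big(\tp_{x_j,+}^2-\tp_{x_j,-}^2\big)(z+r_j)=\|\chi_+^2-\chi_-^2\|_2^2+O(\zeta)\ge2w.
\]

Let $r_*=y'-y$ and $\eta_*=\eta_{r_*}$. The next lemma says that a localized system avoids all these resonances at once.

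\medskip\noindent\textbf{Lemma 4.} \emph{For $0<\lambda<1$, the set of $v\in K(y)\cap K(y')$ with $\min_s|\Delta_s(v)|<\lambda\eta_*$ has measure at most $\lambda$.}\medskip

\emph{Proof.} Only terms of $G_{r_*}$ that touch both $\Lambda_y$ and $\Lambda_{y'}$ connect $\Phi_\sigma$ to $\Phi_{\sigma'}$. Thus
\[
\langle\Phi_{\sigma'}|G_{r_*}|\Phi_\sigma\rangle=\sum_z(\tp_{y,+}\tp_{y,-})(z)\,(\tp_{y',+}\tp_{y',-})(z+r_*)=\|\chi_+\chi_-\|_2^2+O(\zeta)\ge2w.
\]
Let $v,v'\in K(y)\cap K(y')$ differ only in the coordinate $r_*$, by an amount $\xi$. Apply Eq.~\eqref{HF} to $\psi=\psi_\sigma(v)$ and $\psi'=\psi_{\sigma'}(v')$, and subtract $\xi m_{r_*}(\sigma)\langle\psi'|\psi\rangle$ from both sides. We have $|\langle\psi'|\psi\rangle|\le\delta$. Equations~\eqref{me} and \eqref{lin}, with (H1), then give
\[
\big(|\Delta_s(v)|+5|\xi|\big)\,\delta\ge(2w-\delta)|\xi|,
\]
so $|\xi|\le|\Delta_s(v)|$. Suppose that a line parallel to the $r_*$ axis contains a point of the set in the lemma. Then all points of $K(y)\cap K(y')$ on that line lie within $\lambda\eta_*$ of this point. They fill at most a fraction $\lambda$ of the line in $\mathcal B$, and Fubini's theorem gives the claim. \proofend

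\paragraph*{\textbf{Instability of the MBL phase.}}
We now complete the proof of the theorem. We first need many centers that are localized for nearly the same interactions.

The set $K(0)$ depends measurably on $V$ and takes values in a separable metric space, in which distance is the measure of the symmetric difference. On the event that $0$ is good and $\PP(K(0))>0$, its essential range therefore contains a set of positive measure. Choose a compact subset $K$ of that set with $\PP(K)>0$, disjoint from all faces $g_r=\pm1$ of $\mathcal B$.

For any $\lambda>0$ and $M$, the good sites $y$ with $\PP(K\setminus K(y))\le\lambda/M$ have positive density, by the ergodic theorem. For almost every $V$ and all large $L$, we can thus select $M$ such sites with mutual distances between $10L$ and $DL$, where $D$ does not depend on $L$.

Put $c_*=\PP(K)/(40\Omega)$. Using Eq.~\eqref{entropy}, fix $k$ so that for every good $y$
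\begin{equation}
\sum_{j>k}\frac{2^{2-j}}{w\,\eta_{r_j}}\le\frac{c_*}2.\label{k}
\end{equation}
The remaining parameters are chosen in the following order: first small $\varepsilon_0\le\Omega$ and $\lambda\le\PP(K)/2$, then $M\ge10\Omega/\varepsilon_0$, and finally large $L$. We write $\Pr_s$ for probability over independent uniform spectator signs.

\emph{Step 1: coarse resonances.} Let $v\in K$ be localized about all $M$ centers. Such $v$ have measure at least $\PP(K)/2$. For any spectator signs, the $M$ frequencies $\omega_y$ lie in $[-\Omega,\Omega]$. Cover this interval by $I\le5\Omega/\varepsilon_0$ bins of width $\varepsilon_0/2$. By the Cauchy--Schwarz inequality, a fraction at least $1/I-1/M\ge\varepsilon_0/(10\Omega)$ of the pairs of distinct centers share a bin. By Lemma 2, these pairs have $|\Delta_s|\le\varepsilon_0$ when $L$ is large. Averaging over $v$ and the signs, we find one pair $y,y'$ with
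\begin{equation}
\EE\big[1_K\Pr\nolimits_s(|\Delta_s|\le\varepsilon_0)\big]\ge2c_*\varepsilon_0.\label{coarse}
\end{equation}
We keep this pair and set $\varepsilon=\lambda\eta_*/2$. The number of spectators of $y$ is $n\ge c_2L^{d(1-\gamma)}-1$, while $\log(1/\varepsilon)\le\kappa(DL)^\beta+O(1)$. For large $L$ we therefore have
\begin{equation}
2^{-n}\le\varepsilon\le\varepsilon_0,\qquad2^{-n}\le c_*\varepsilon_0/2,\qquad n\ge k.\label{n}
\end{equation}

\emph{Step 2: a coupling that tunes the detuning.} Let $i(s)$ be the first $j\le n$ with $|c_{r_j}(s)|\ge w$, and put $i(s)=\infty$ if there is none. By (H2), at least one value of each $s_j$ qualifies. Hence $\Pr_s(i=j)\le2^{1-j}$ and $\Pr_s(i=\infty)\le2^{-n}$. Along the coordinate $r_{i(s)}$, the function $\Delta_s$ is monotone, with slope between $w/2$ and $5$ in absolute value. In particular, for any $\nu>0$,
\begin{equation}
\PP(|\Delta_s|\le\nu)\le\frac{2\nu}{w\,\eta_{r_{i(s)}}}.\label{one}
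\end{equation}
Define the density of resonances at resolution $\nu$ by
\[
Z_\nu(v)=\nu^{-1}\Pr\nolimits_s\big(|\Delta_s(v)|\le\nu,\ i(s)\le k\big).
\]
By Eqs.~\eqref{k}, \eqref{n} and \eqref{one}, the signs with $i(s)>k$ contribute at most $c_*\varepsilon_0$ to Eq.~\eqref{coarse}. Thus $\EE[1_KZ_{\varepsilon_0}]\ge c_*$.

\emph{Step 3: fine resonances.} Let $K^+$ be the set of points of $\mathcal B$ within $\ell^1$ distance $4\varepsilon_0/w$ of $K$. Fix $s$ with $i(s)\le k$, and a line parallel to the $r_{i(s)}$ axis. On this line, $\{|\Delta_s|\le\varepsilon_0\}$ is an interval of length at most $4\varepsilon_0/w$. It contains the interval $\{|\Delta_s|\le\varepsilon\}$, whose length is at least $2\varepsilon/5$.

If the larger interval meets $K$, it lies in $K^+$. It cannot leave $\mathcal B$ when $\varepsilon_0$ is small, because $r_1,\dots,r_k$ range over a fixed finite set and $K$ has positive distance from each face. Integrating over lines and averaging over $s$ gives
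\begin{equation}
\EE[1_{K^+}Z_\varepsilon]\ge\frac w{10}\,\EE[1_KZ_{\varepsilon_0}]\ge\frac{wc_*}{10}.\label{first}
\end{equation}

\emph{Step 4: the second moment.} We claim that $\EE Z_\varepsilon^2\le C_k$, with $C_k$ independent of $\varepsilon_0$, $\lambda$, $M$, $L$ and the centers. By Jensen's inequality it suffices to show this with $s'$ and $s_1,\dots,s_k$ held fixed and $i=i(s)\le k$.

Let $s,\tilde s$ be two independent choices of the remaining signs. They first differ at $j>k$ with probability $2^{k-j}$. In that case (H2) gives $c_{r_i}(s)=c_{r_i}(\tilde s)$ and $|c_{r_j}(s)-c_{r_j}(\tilde s)|\ge2w$.

Consider two interactions at which both $|\Delta_s|\le\varepsilon$ and $|\Delta_{\tilde s}|\le\varepsilon$. Suppose that they differ only in the coordinates $r_i$ and $r_j$, by $\xi$ and $\xi'$, and put $T=|\xi|+|\xi'|$. Applying Eq.~\eqref{ext} to $\Delta_s-\Delta_{\tilde s}$ and to $\Delta_s$ gives
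\[
2w|\xi'|\le4\varepsilon+8\delta T,\qquad w|\xi|\le2\varepsilon+4\delta T+4|\xi'|.
\]
Hence $T\le6(2\varepsilon+4\delta T)/w^2$, and our choice of $\delta$ gives $T\le24\varepsilon/w^2$. It follows that
\[
\PP\big(|\Delta_s|\le\varepsilon,\ |\Delta_{\tilde s}|\le\varepsilon\big)\le\frac{144\,\varepsilon^2}{w^4\eta_{r_i}\eta_{r_j}}.
\]
The case $s=\tilde s$ has probability $2^{k-n}$ and is covered by Eq.~\eqref{one}. Altogether,
\[
\EE Z_\varepsilon^2\le\max_{i\le k}\frac{2^k}{\eta_{r_i}}\bigg(\frac{144}{w^4}\sum_j\frac{2^{-j}}{\eta_{r_j}}+\frac{2^{1-n}}{w\,\varepsilon}\bigg)\le C_k,
\]
by Eqs.~\eqref{entropy} and \eqref{n}.

\emph{Step 5: the contradiction.} We have $\PP\big(K\setminus(K(y)\cap K(y'))\big)\le\lambda$. Together with Lemma 4, this shows that $Z_\varepsilon$ vanishes on $K$ outside a set of measure $2\lambda$. Equation~\eqref{first} and the Cauchy--Schwarz inequality now give
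\[
\Big(\frac{wc_*}{10}\Big)^2\le C_k\big[\PP(K^+\setminus K)+2\lambda\big].
\]
Since $K$ is compact, $\PP(K^+\setminus K)\to0$ as $\varepsilon_0\to0$. The inequality therefore fails for small $\varepsilon_0$ and $\lambda$. This proves the theorem. \proofend

\paragraph*{\textbf{Degenerate one-particle levels.}}
Nondegeneracy was needed so that all interactions share the same orbitals. It is generic among QP potentials.

\medskip\noindent\textbf{Proposition.} \emph{Add to $f$ the analytic function $\eta'\sum_me^{-|m|}(\xi_m\cos2\pi m\cdot\theta+\xi'_m\sin2\pi m\cdot\theta)$, where $m$ runs over integer vectors, $\eta'>0$ is arbitrary, and the $\xi_m,\xi'_m$ are independent and uniform on $[-1,1]$. For almost every choice of these coefficients and of $\theta$, $h$ has no degenerate eigenvalue.}\medskip

\emph{Proof.} Let $\varphi_1,\varphi_2$ be real orthonormal eigenvectors with a common eigenvalue. Suppose that every harmonic, viewed as a potential, compresses to a multiple of the identity on their span. Regard $\varphi_1\varphi_2$ and $\varphi_1^2-\varphi_2^2$ as measures on the distinct points $\theta+\alpha x$. All their Fourier coefficients vanish, so both are zero, which is impossible. After rotating the pair, some harmonic $A$ therefore has $\langle\varphi_1|A|\varphi_2\rangle\ne0$.

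Along a line $h+\xi A$, this can happen for only countably many $\xi$. Otherwise, separability provides such values $\xi_n\to\xi$, with $\xi_n\ne\xi$, whose eigenvectors $\varphi_{i,n}$ converge to such a pair $\varphi_i$ at $\xi$. They obey
\[
(E_n-E)\langle\varphi_{i,n}|\varphi_j\rangle=(\xi_n-\xi)\langle\varphi_{i,n}|A|\varphi_j\rangle.
\]
The case $i=j$ shows that $(E_n-E)/(\xi_n-\xi)$ is bounded. The case $i\ne j$ then gives $\langle\varphi_1|A|\varphi_2\rangle=0$, a contradiction. The exceptional sets are projections of Borel sets, hence measurable, and Fubini's theorem finishes the proof. \proofend

\paragraph*{\textbf{Summary.}}
We have shown that a QP system in $d\ge2$ with a generic exponentially decaying pair interaction has no complete set of number-conserving LIOMs, at any strength of the potential. For such interactions this proves the instability suggested in Ref.~\cite{AVG} for $d\ge3$, and it extends the instability to $d=2$, where that work argued for stability. The counting of small resonant clusters in Ref.~\cite{AVG} is not contradicted. The resonances found here involve arbitrarily many spectators, and their density tends to zero at large distances. Dimension enters only through the inequality $\beta<d$, so the theorem says nothing against LIOMs in chains with exponentially decaying interactions.

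The result has three limitations. First, it holds for almost every interaction, and does not decide any particular one, such as a strictly nearest-neighbor interaction. It does show that adding an arbitrarily weak generic tail to such an interaction excludes LIOMs. Second, for the exact two-cosine potential, nondegeneracy of $h$ remains an assumption. Third, the absence of LIOMs that are quasi-local in operator norm does not imply thermalization. Whether these resonances produce transport at nonzero density remains open, and any such transport is subject to the bounds on slow dynamics of Ref.~\cite{MLL} where these apply.

\begin{thebibliography}{99}
\bibitem{BAA} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. \textbf{321}, 1126 (2006).
\bibitem{GMP} I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. \textbf{95}, 206603 (2005).
\bibitem{SPA} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. \textbf{111}, 127201 (2013).
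\bibitem{HNO} D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
\bibitem{Borgnia} D. S. Borgnia \emph{et al.}, \emph{Many-body localization in one-dimensional spin chains}, arXiv:2612.43760.
\bibitem{DRH} W. De Roeck and F. Huveneers, Phys. Rev. B \textbf{95}, 155129 (2017).
\bibitem{AVG} U. Agrawal, R. Vasseur, and S. Gopalakrishnan, \emph{A note on the quasiperiodic many-body localization transition in dimension $d>1$}, arXiv:2204.03665.
\bibitem{CC} P. J. D. Crowley and A. Chandran, \emph{Mean field theory of failed thermalizing avalanches}, arXiv:2204.09688.
\bibitem{SDC} A. \v{S}trkalj, E. V. H. Doggen, and C. Castelnovo, \emph{Coexistence of localization and transport in many-body two-dimensional Aubry-Andr\'e models}, arXiv:2204.05198.
\bibitem{Bordia} P. Bordia \emph{et al.}, Phys. Rev. X \textbf{7}, 041047 (2017).
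\bibitem{MLL} B. T. McDonough, M. Lemm, and A. Lucas, \emph{Non-perturbatively slow spread of quantum correlations in non-resonant systems}, arXiv:2510.11831.
\bibitem{RJLS} R. del Rio, S. Jitomirskaya, Y. Last, and B. Simon, J. Anal. Math. \textbf{69}, 153 (1996).
\bibitem{Burin} A. L. Burin, arXiv:cond-mat/0611387.
\bibitem{Yao} N. Y. Yao \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 243002 (2014).
\bibitem{NGH} R. Nandkishore, S. Gopalakrishnan, and D. A. Huse, Phys. Rev. B \textbf{90}, 064203 (2014).
\bibitem{Poincare} H. Poincar\'e, \emph{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, Vol.~1 (Gauthier-Villars, Paris, 1892).
\bibitem{PS} Y. Peres and B. Solomyak, Math. Res. Lett. \textbf{3}, 231 (1996).
\bibitem{McShane} E. J. McShane, Bull. Amer. Math. Soc. \textbf{40}, 837 (1934).
\end{thebibliography}

\end{document}
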